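\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite,a4wide}

\DeclareMathOperator{\tr}{\mathrm{Tr}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Nodal Liquids and Vacuum Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive exact inequalities for holon condensation in the SU(2)$\times$U(1)
lattice gauge theory of a doped antiferromagnet, with the U(1) infinitely
coupled. For one staggered doublet, the would-be Higgs triplet has a mass gap
at every finite inverse SU(2) coupling $\beta_2$, even at zero bare mass. For
the two-component spinors of the original proposal, long-range order in the
length of the triplet forces long-range order of the singlet, which excludes
the proposed pure triplet phase. For one doublet we also prove that the singlet
condenses, for every $\beta_2$ in four dimensions and for $\beta_2\le 1/2$ in
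three.
\end{abstract}

Gauge theories of doped antiferromagnets exchange the constraint on site
occupancy for a local symmetry, and their predictions depend on which
condensate the gauge forces produce. Mavromatos and Sarkar~\cite{MS}, building
on refs.~\cite{FM,FMM}, took the local group to be SU(2)$\times$U(1), with the
U(1) factor infinitely coupled. A mean-field treatment led them to a holon
condensate in the SU(2) triplet channel. This acts as a Higgs field, monopoles
give the remaining photon an exponentially small mass, and the resulting strings
are candidates for stripes. In ref.~\cite{FMM} the broken phase was argued to
extend over all $\beta_2>0$.

Here the mean field is replaced by bounds that are uniform in the volume and
hold at zero bare mass and arbitrarily weak SU(2) coupling. They show that the
SU(2) field aligns the condensate with the singlet. Such alignment is expected
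from lowest-order perturbation theory in the weak
coupling~\cite{align,witten} and from the Vafa--Witten theorem on global vector
symmetries~\cite{VW}. We know of no earlier non-perturbative lower bound on the
mass that it produces.

The closest result on the existence of order is that of Salmhofer and
Seiler~\cite{SS}. They treated one staggered flavour with gauge group U($N$),
$N\le4$, in four or more dimensions, with the \emph{whole} group infinitely
coupled. The U(1) case is the dimer model, studied further in
refs.~\cite{taggi,KTW}. These works cover neither a weakly coupled gauge field
nor U(1) with two flavours.

We work on a periodic lattice of even side $L\ge4$ and volume $V=L^d$. Each link
carries $U\in\mathrm{U(1)}$ and $R\in\mathrm{SU(2)}$, with Haar measure, and
each site carries $F$ colour doublets of Grassmann fields $\psi,\bar\psi$. For
$m\ge0$ and $\beta_2\ge0$ the weight is
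\begin{equation}\label{weight}
\exp\Big(\bar\psi(D+m)\psi+\beta_2\sum_p\tr R_p\Big),\qquad
D_{x,x+\nu}=U_{x\nu}R_{x\nu},\qquad D^\dagger=-D ,
\end{equation}
with only nearest-neighbour entries in $D$. We call its integral $Z$. There is
no U(1) plaquette term, so staggered and boundary signs can be absorbed in $U$.
By $\beta_2=\infty$ we mean $R\equiv1$.

In $d=3$ the substitution
$\Psi_x=\gamma_0^{x_0}\gamma_1^{x_1}\gamma_2^{x_2}\psi_x$ turns the spinor index
into a flavour index~\cite{KS}. After a rescaling of the fields, the lattice
action of refs.~\cite{MS,FMM} is therefore (\ref{weight}) with $F=2$ and $m=0$.
The case $F=1$ keeps one of its two identical staggered doublets.

With Pauli matrices $\tau^a$, the singlet and triplet of the first flavour are
$\sigma=\bar\psi\psi$ and $\phi^a=\bar\psi\tau^a\psi$. The Grassmann algebra
gives
\begin{equation}\label{algebra}
\sigma^2=2\Delta,\qquad \sigma\phi^a=0,\qquad \phi^a\phi^b=-2\delta^{ab}\Delta,
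\qquad \Delta\equiv\bar\psi^1\psi^1\bar\psi^2\psi^2 .
\end{equation}
Thus $\Delta=-\phi\cdot\phi/6$ is the gauge-invariant squared length of the
triplet, up to a constant. Put
\begin{equation}
G(x,y)=\langle\sigma_x\sigma_y\rangle,\qquad
H(x,y)=\langle\Delta_x\Delta_y\rangle,\qquad
\xi=4(d-1)\beta_2,\qquad \mu=2\arsinh(2/\xi).
\end{equation}
We shall prove three statements.

\medskip\noindent
\textbf{(A)} \emph{Let $F=1$, $m\ge0$ and $0<\beta_2<\infty$. Let $n,n'$ be real
three-vectors of length at most one. They may be arbitrary functions of the
variables $R$ on links within time distance $r$ of $x$ and of $y$ respectively.
If $x$ and $y$ have periodic time distance $t>2r$, then}
\begin{equation}\label{A}
\big|\langle(n\cdot\phi_x)(n'\cdot\phi_y)\rangle\big|
\le e^{-\mu(t-2r)}\,G(x,y)\le 2e^{-\mu(t-2r)} .
\end{equation}

\noindent
\textbf{(B)} \emph{Let $F=2$ and $m=0$. For every $\beta_2$ and all $x\ne y$,}
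\begin{equation}\label{B}
G(x,y)\ge 2H(x,y)^{3/2}.
\end{equation}
\emph{Moreover, for either $F$, let $Z_n(h)$ be obtained by replacing
$m\sigma_x$ with $h\,n_x\cdot\phi_x$ in every flavour. Here $h\ge0$, and the unit
vectors $n_x$ may depend in any measurable way on all the links. Then
$|Z_n(h)|\le Z|_{m=h}$.}

\medskip\noindent
\textbf{(C)} \emph{Let $F=1$ and
$\Sigma=\liminf_{m\downarrow0}\liminf_{L\to\infty}\langle\sigma\rangle$. Then}
\begin{equation}\label{C}
\Sigma^2\ge10^{-3}\quad(d=4,\ 0\le\beta_2\le\infty),\qquad
\Sigma^2\ge10^{-2}\quad(d=3,\ 0\le\beta_2\le\tfrac12).
\end{equation}
\emph{At $m=0$ the same bounds hold for the lower limit, as $L\to\infty$, of the
average of $G(0,x)$ over odd sites $x$.}
\medskip

We begin by integrating out $U$. Let $M_{ij}=\bar\psi^j\psi^i$, with $i,j$
running over colour and flavour. The products
$e_{IJ}=M_{i_1j_1}\cdots M_{i_kj_k}$, where $I$ and $J$ are increasing index sets
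of equal size $k$, form a basis $\{e_\alpha\}$ of a commutative algebra
$\mathcal H$. We declare this basis orthonormal. Colour rotations
$M\to RMR^\dagger$ are then unitary. The rule $M_{ij}^*=M_{ji}$ defines an
antilinear automorphism that permutes the basis and commutes with these
rotations. The Grassmann integral selects the coefficient of the top basis
element. Since $e_{IJ}$ is antisymmetric in $I$ and in $J$ separately, the $U$
integral on the link $e=(x,y)$ is
\begin{equation}\label{link}
\sum_k\frac{Y_e^k}{(k!)^2}=\sum_\alpha e_\alpha(M_x)\,e^*_\alpha(RM_yR^\dagger),
\qquad Y_e=\tr\big(M_xRM_yR^\dagger\big).
\end{equation}

One consequence of reflection positivity~\cite{OS,FILS} will supply all the
a priori bounds that we need. On each link choose an operator $K_e$ on
$\mathcal H$ that commutes with colour rotations and has $\|K_e\|\le1$. Let $Z[K]$
result from replacing $e_\alpha(M_x)$ by $(K_ee_\alpha)(M_x)$ in (\ref{link}).
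We claim that
\begin{equation}\label{contraction}
|Z[K]|\le Z .
\end{equation}

To see this, note that the class of such link weights is closed under $*$ and
under reversal of the link. Cut the torus into mirror halves by two planes that
bisect links, and gauge the cut links to $R=1$. The cut plaquettes give a product
of factors $\exp(\beta_2\tr R_lR_{l'}^\dagger)$, where $l'$ is the mirror image
of $l$. Expanding the exponentials shows that this is a positive semidefinite
kernel. The Grassmann integrals over the two halves, with $*$ applied to one of
them, give functions $\Phi_\pm$ of the uncut links. Their values lie in a tensor
product of copies of $\mathcal H$, one for each cut link. In the scalar product
defined by the kernel, $Z[K]$ is the matrix element of
$\bigotimes_{\rm cut}K_e$ between $\Phi_+$ and $\Phi_-$. Hence
\begin{equation}
|Z[K]|^2\le\|\Phi_+\|^2\,\|\Phi_-\|^2=Z[K^+]\,Z[K^-].
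\end{equation}
Here $K^\pm$ is the identity on the cut links, agrees with $K$ on one half, and
is its conjugated mirror image on the other.

By compactness $|Z[K]|$ has a maximiser. Take one with the fewest links on which
$K_e\ne1$. If there is such a link, cut through it. Both $K^+$ and $K^-$ are then
maximisers, and one of them has fewer such links. This contradiction proves
(\ref{contraction}).

For $F=1$ an orthonormal basis of $\mathcal H$ is $1$, $s_0=\sigma/\sqrt2$,
$s_a=\phi^a/\sqrt2$, $\Delta$, with degrees $k=0,1,1,2$. Let $E$ be multiplication
by $\sigma$. By (\ref{algebra}),
\begin{equation}\label{E}
E1=\sqrt2\,s_0,\quad Es_0=\sqrt2\,\Delta,\quad Es_a=E\Delta=0,\qquad
\|E\|=\sqrt2,\qquad [E^\dagger,E]=2-2k .
\end{equation}
Putting $K_e=E/\sqrt2$ on one or two links in (\ref{contraction}) gives
$\langle\sigma\rangle\le\sqrt2$ and $G(x,y)\le2$ for $x\neq y$.

We turn to (A). For $F=1$ the link and mass factors are
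\begin{equation}\label{factors}
1+s_0s_0'+s_aO^{ab}(R)s_b'+\Delta\Delta',\qquad
e^{m\sigma}=1+\sqrt2\,m\,s_0+m^2\Delta,
\end{equation}
where primes refer to the far end of the link and $O(R)$ is the adjoint rotation.
Expand the product. Each link acquires a degree $k_e\in\{0,1,2\}$, and at each
site the link degrees and the number of mass insertions add up to two. By
(\ref{algebra}), a line of degree one is either singlet or triplet along its whole
length. A triplet line has a factor $-1$ at each site and cannot end on a mass
insertion. Closed loops have even length. The lattice is therefore covered by
\emph{vertex-disjoint} pieces with non-negative weights:
\begin{equation}\label{pieces}
\begin{gathered}
\text{double bond: }1,\qquad \text{isolated site: }m^2,\qquad
\text{open path: }2m^2,\\
\text{closed loop }\gamma:\ 1+\tr O(R_\gamma)=|\tr R_\gamma|^2 .
\end{gathered}
\end{equation}
For $R\equiv1$ this is the pion-loop representation of Cecile and
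Chandrasekharan~\cite{CC}, which extends the dimer representation of
ref.~\cite{RW}.

An insertion of $\phi^a_x\phi^b_y$ forces a self-avoiding path $\gamma$ from $x$
to $y$, with weight $\pm2O^{ab}(R_\gamma)$. The same configuration occurs in
$G(x,y)$ with weight $2$ for the path, and all other terms of $G$ are
non-negative. No other piece uses a link of $\gamma$. Those links can therefore
be averaged with the plaquette action alone, although the fermions are dynamical
and may be massless.

Consider one such average. The staples of a link $e$ add up to $\kappa g$, with
$g\in\mathrm{SU(2)}$ and $0\le\kappa\le2(d-1)$. With $z=2\beta_2\kappa\le\xi$, the
character expansion shows that the conditional mean of $O(R_e)$ is
$O(g^\dagger)\,I_3(z)/I_1(z)$. Amos's inequality~\cite{amos} for modified Bessel
functions reads $I_2(z)/I_1(z)\ge z/(2+\sqrt{z^2+4})$. The norm of the mean is
therefore
\begin{equation}\label{onelink}
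\frac{I_3(z)}{I_1(z)}=1-\frac{4I_2(z)}{zI_1(z)}
\le q\equiv\frac{\sqrt{\xi^2+4}-2}{\sqrt{\xi^2+4}+2}=e^{-\mu}.
\end{equation}

The path $\gamma$ traverses one of the two arcs of the time circle between $x$
and $y$. It thus has a timelike link in each of $t-2r$ unit slabs on which
neither $n$ nor $n'$ depends. Select one such link per slab. No two of them share
a plaquette, so they are independent once the other links are fixed. Each appears
exactly once in the ordered product $O(R_\gamma)$, and so the conditional mean of
$n\cdot O(R_\gamma)n'$ is at most $q^{t-2r}$ in modulus. Summing over
configurations and integrating the other links proves (A). The averaging step is
in the spirit of the perimeter bound of Simon and Yaffe~\cite{SY}.

For (B) we return to the positive measure $\det(D+m)^F$. Since $D$ is
anti-Hermitian and joins sites of opposite parity, the propagator
$(m-D)(m^2-D^2)^{-1}$, restricted to an even site $x$ and an odd site $y$, has
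the form
\begin{equation}\label{block}
\begin{pmatrix}\rho_x&B\\-B^\dagger&\rho_y\end{pmatrix},\qquad \rho_x,\rho_y\ge0 .
\end{equation}
At $m=0$ the matrix $D$ is invertible almost everywhere and $\rho_x=\rho_y=0$.
Both $G$ and $H$ then vanish between distinct sites of equal parity. For opposite
parity Wick's theorem gives, with $\|B\|^2=\tr BB^\dagger$ and $X=|\det B|$,
\begin{equation}
G=\langle\|B\|^2\rangle\ge2\langle X\rangle,\qquad H=\langle X^2\rangle,\qquad
\langle\Delta_x\tilde\Delta_x\,\Delta_y\tilde\Delta_y\rangle=\langle X^4\rangle ,
\end{equation}
where $\tilde\Delta$ belongs to the second flavour. Now $\Delta\tilde\Delta$ is
the top element of $\mathcal H$ for $F=2$. Multiplication by it has norm one and
commutes with colour rotations, so (\ref{contraction}) gives
$\langle X^4\rangle\le1$. By H\"older's inequality,
\begin{equation}
H=\langle X^2\rangle\le\langle X\rangle^{2/3}\langle X^4\rangle^{1/3}
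\le(G/2)^{2/3},
\end{equation}
which is (\ref{B}). Inequalities of this type go back to
Weingarten~\cite{weingarten}, and Kogan, Kovner and Shifman~\cite{KKS} used them
against a phase of QCD with no bilinear condensate. The bound on the fourth
moment is what lets us control the four-fermion order parameter itself.

The second part of (B) is a variant of the Vafa--Witten argument~\cite{VW}. Let
$W$ be the even--odd block of $D$. Let $T_{\rm e},T_{\rm o}$ be the restrictions
of the Hermitian unitary matrix $T=n\cdot\tau$ to the two sublattices. The Schur
complement formula gives
\begin{equation}
|\det(D+hT)|=\big|\det(h^2T_{\rm o}+W^\dagger T_{\rm e}W)\big|=|\det A^\dagger A'|,
\qquad A=\binom{h}{W},\quad A'=\binom{hT_{\rm o}}{T_{\rm e}W}.
\end{equation}
We have $A^\dagger A=A'^\dagger A'=h^2+W^\dagger W$. The Cauchy--Binet formula and
the Schwarz inequality bound the right side by
$\det(h^2+W^\dagger W)=\det(D+h)$. Raising to the power $F$ and integrating
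completes the proof of (B).

For (C) we set $F=1$ again and combine an infrared bound~\cite{FSS} with a
nearest-neighbour sum rule, as in refs.~\cite{KLS,SS}. In $d=4$ the margin is
below one per cent, so both must be sharpened. Let $P_k$ be the probability that a
given link has degree $k$ in (\ref{pieces}). Counting degrees at a site gives
\begin{equation}\label{degree}
\bar k\equiv P_1+2P_2=\frac{2-m\langle\sigma\rangle}{2d}=\frac1d+O(m),
\end{equation}
uniformly in $L$ and $\beta_2$.

Apply (\ref{contraction}) to the unitary operators
\begin{equation}
K_e=e^{\theta_eE-\bar\theta_eE^\dagger}
=e^{\theta_eE}e^{-\bar\theta_eE^\dagger}
-\tfrac12|\theta_e|^2[E^\dagger,E]+O(\theta^3).
\end{equation}
In (\ref{link}), multiplying $K_e$ by $E$ on the left inserts $\sigma_x$, and
multiplying it by $E^\dagger$ on the right inserts $\sigma_y$. Using (\ref{E}),
\begin{equation}\label{second}
\frac{Z[K]}{Z}=\Big\langle\exp\!\!\sum_{e=(x,y)}\!\!
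(\theta_e\sigma_x-\bar\theta_e\sigma_y)\Big\rangle
-\frac c2\sum_e|\theta_e|^2+O(\theta^3),\qquad c=2-2\bar k .
\end{equation}

Let $\hat G$ be the Fourier transform of $G$, let
$\varepsilon(p)=d^{-1}\sum_\nu\cos p_\nu$, and write
$\boldsymbol\pi=(\pi,\dots,\pi)$. For $p\ne0,\boldsymbol\pi$ take $f_x$ to be a
small multiple of $\cos p\cdot x$. The choices $\theta_e=f_x-f_y$ and
$\theta_e=i(f_x+f_y)$ make the exponent in (\ref{second}) equal to
$2d(1-\varepsilon)\sum f_x\sigma_x$ and $2di(1+\varepsilon)\sum f_x\sigma_x$
respectively. They give $\sum|\theta_e|^2=2d(1\mp\varepsilon)\sum f_x^2$. The
first-order term vanishes, so the second-order term cannot be positive:
\begin{equation}\label{IR}
-\frac{c}{1+\varepsilon(p)}\le 2d\,\hat G(p)\le\frac{c}{1-\varepsilon(p)} .
\end{equation}
The usual shift of the field would give $2$ in place of
$c=2(1-1/d)+O(m)$.

Let $G_1=V^{-1}\sum_p\varepsilon\hat G$ be the value of $G$ on nearest neighbours.
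Then (\ref{IR}) implies
\begin{equation}\label{sumrule}
\frac{\hat G(0)-\hat G(\boldsymbol\pi)}{V}\ge\frac{2dG_1-c\,C_{d,L}}{2d},\qquad
C_{d,L}=\frac1V\sum_{p\ne0,\boldsymbol\pi}\frac{|\varepsilon|}{1-|\varepsilon|}.
\end{equation}
For $d\ge3$, $C_{d,L}$ tends to the corresponding integral $C_d$ as $L\to\infty$.

Next we bound $G_1$ from below. By (\ref{factors}), $G_1=Q+2P_2$, where $Q$ is the
contribution with $k_e=0$ on the link $e=(x,y)$ joining the two insertions.
Deleting $e$ maps the configurations with $k_e=1$ one-to-one onto those in $Q$.
If $e$ lay on an open path, the weight is doubled. If it lay on a closed loop, the
factor $1+\tr O(R_\gamma)$ is replaced by $2$. By (\ref{onelink}), the average of
that factor over $R_e$ is at most $1+3q$. Hence
\begin{equation}\label{Q1}
Q\ge\frac{2P_1}{1+3q}\ge\frac{P_1}{2},
\end{equation}
where $q=0$ at $\beta_2=0$ and $q=1$ at $\beta_2=\infty$.

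A second bound comes from the determinant. Let $\langle\cdot\rangle'$ be the
integral with the hopping on $e$ removed, divided by the original $Z$. Then
$P_0=\langle1\rangle'$, $P_1=\langle Y_e\rangle'$,
$P_2=\langle\Delta_x\Delta_y\rangle'$ and $Q=\langle\sigma_x\sigma_y\rangle'$. For
$m>0$ the propagator without $e$ still has the form (\ref{block}), with
$\rho_x,\rho_y>0$. Wick's theorem gives
\begin{equation}
\begin{gathered}
P_1=\big\langle\tr(\rho_xR\rho_yR^\dagger)+|\tr R^\dagger B|^2\big\rangle',\qquad
Q=\big\langle\tr\rho_x\tr\rho_y+\|B\|^2\big\rangle',\\
P_2=\big\langle\det\rho_x\,\det(\rho_y+B^\dagger\rho_x^{-1}B)\big\rangle'
\ge\langle|\det B|^2\rangle' .
\end{gathered}
\end{equation}
Positivity gives $\tr(\rho_xR\rho_yR^\dagger)\le\tr\rho_x\tr\rho_y$. Also
$|\tr R^\dagger B|$ is at most the sum of the two singular values of $B$, so
$|\tr R^\dagger B|^2\le\|B\|^2+2|\det B|$. The Schwarz inequality now yields
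\begin{equation}\label{Q2}
Q\ge P_1-2\sqrt{P_0P_2},
\end{equation}
and this extends to $m=0$ by continuity at fixed $L$.

In the following numbers we omit terms that vanish with $m$, uniformly in $L$ and
$\beta_2$. For $d=3$ and $\beta_2\le\frac12$ we have $\xi\le4$ and
$2/(1+3q)\ge0.932$. Equations (\ref{degree}) and (\ref{Q1}) give $6G_1\ge1.864$.
For $d=4$ we have $\bar k=\frac14$ and $P_0=\frac34+P_2$, so (\ref{Q1}) and
(\ref{Q2}) give
\begin{equation}
8G_1\ge\max\Big\{1+8P_2,\ 2-16\sqrt{P_2(\tfrac34+P_2)}\Big\}\ge1.038 .
\end{equation}
The first entry suffices when $P_2\ge0.00475$, and the second suffices otherwise.

It remains to bound $C_d$. Put $v=|\varepsilon|$ and denote averages over the
Brillouin zone by a bar. Since $v/(1-v)=2v^2/(1-v^2)+v/(1+v)$,
\begin{equation}
C_d=2w_d+\overline{v/(1+v)},\qquad w_d=\overline{1/(1-\varepsilon)}-1 .
\end{equation}
The classical random-walk integrals~\cite{watson} satisfy $w_3<0.51639$ and
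$w_4<0.23947$. For $d=3$, concavity and $\bar v\le6^{-1/2}$ give $C_3<1.3227$.

For $d=4$ we use the Fourier series of $|\varepsilon|$ on $[-1,1]$ and the value
$J_0(\pi/4)>0.85163$, which follows from four terms of the power series:
\begin{equation}
\bar v=\frac12-\frac4{\pi^2}\sum_{j\ \rm odd}\frac{J_0(j\pi/4)^4}{j^2}
\le\frac12-\frac4{\pi^2}J_0(\pi/4)^4<0.28682 .
\end{equation}
Counting closed walks gives $\overline{v^2}=1/8$ and $\overline{v^4}=21/512$. Two
applications of the Schwarz inequality then give
\begin{equation}
\bar v-\overline{v/(1+v)}=\overline{v^2/(1+v)}\ge
\frac{(\overline{v^2})^2}{\overline{v^2}+(\overline{v^2}\;\overline{v^4})^{1/2}}
>0.07947 ,
\end{equation}
so $C_4<0.6863$. The right side of (\ref{sumrule}) is therefore asymptotically at
least
\begin{equation}\label{margins}
\frac{1.864-\frac43\times1.3227}{6}>10^{-2}\quad(d=3),\qquad
\frac{1.038-\frac32\times0.6863}{8}>10^{-3}\quad(d=4).
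\end{equation}
The left side of (\ref{sumrule}) is the average of $G(0,x)$ over odd $x$. This
proves the statement at $m=0$.

For $m>0$ let $N\le2V$ be the number of mass insertions in (\ref{pieces}), so that
$\langle N\rangle=mV\langle\sigma\rangle$. Every link joins the two sublattices,
and so each sublattice carries exactly $N/2$ insertions. It follows that
\begin{equation}\label{ward}
m^2V\hat G(0)=\langle N(N-1)\rangle,\qquad
m^2V\hat G(\boldsymbol\pi)=-\langle N\rangle .
\end{equation}
The left side of (\ref{sumrule}) thus equals $\langle N^2\rangle/(mV)^2$.

Fix $0<\lambda<1$. Because $d\langle N\rangle/d\ln m=\operatorname{Var}N$, there is
a mass $m_L\in[\lambda m,m]$ at which $\operatorname{Var}N\le2V/|\ln\lambda|$. At
this mass the left side of (\ref{sumrule}) is $\langle\sigma\rangle^2+O(1/V)$.
Monotonicity of $\langle N\rangle$ gives
$\langle\sigma\rangle_m\ge\lambda\langle\sigma\rangle_{m_L}$. Letting $L\to\infty$,
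then $m\to0$ and finally $\lambda\to1$ in (\ref{sumrule}) and (\ref{margins})
completes the proof of (C).

We can now compare with the picture of ref.~\cite{MS}. A vacuum with
$\langle M\rangle\propto\tau^3$ has a triplet of non-zero length and no
colour-singlet condensate. In gauge-invariant terms, $H$ has long-range order and
$G$ has none. Inequality (\ref{B}) excludes this for the lattice action of that
paper at every $\beta_2$. The second part of (B) shows that no choice of gauge
makes a triplet source more favourable than a singlet source.

The singlet was discarded in ref.~\cite{FMM} because it is odd under parity. On
this lattice, however, $\psi_x\to(-1)^x\psi_x$,
$\bar\psi_x\to-(-1)^x\bar\psi_x$ is an exact symmetry at $m=0$, and it reverses
every on-site bilinear. The singlet is invariant under the product of this
transformation and parity.

Statement (A) makes the alignment quantitative for one doublet. Take $n$ to be the
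SU(2) field strength on a plaquette. Then $n\cdot\phi$ is the operator that would
create the photon of the unbroken U(1). In the Higgs picture its mass is
exponentially small in $\beta_2$, and the inverse of that mass sets the stripe
width. By (\ref{A}), the mass in this channel exceeds that in the singlet channel
by at least $\mu$, which in $d=3$ is
\begin{equation}
\mu=2\arsinh\frac1{4\beta_2}\simeq\frac1{2\beta_2}\qquad(\beta_2\gg1).
\end{equation}

Four dimensions show how the mean-field argument goes wrong. At $\beta_2=\infty$
and $m=0$ the path representation gives $\langle\phi^3_x\phi^3_y\rangle=G(x,y)$.
By (C) the triplet is then ordered, and this also establishes chiral symmetry
breaking in two-flavour compact QED at infinite coupling. At any finite $\beta_2$
the singlet stays ordered while the triplet is gapped. The triplet direction is
thus one of a family of degenerate vacua, and an arbitrarily weak SU(2) field
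removes it. Nor is the meson spectrum fully gapped in the ordered phase: by
(\ref{ward}), the pseudoscalar susceptibility
$-\hat G(\boldsymbol\pi)=\langle\sigma\rangle/m$ diverges as $m\to0$.

Several questions remain open. We have not proved that the singlet condenses in
$d=3$ for $\beta_2>\frac12$, or for $F=2$ at any coupling. There (A) and (B)
constrain the form of the order without establishing that it occurs. The gap (A)
is proved for one doublet only. All the results concern the lattice action
(\ref{weight}), and they leave open whether additional interactions from the t--J
model can stabilise a triplet phase.

\end{document}
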